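\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ave}[1]{\langle#1\rangle}
\newcommand{\cum}[1]{\langle#1\rangle_{\rm c}}
\begin{document}

\title{Purity correction for hyperon cumulants of arbitrary order by window extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a purity correction for cumulants and mix-cumulants of hyperon numbers that is exact at every order.
For a broad class of combinatorial backgrounds, the $r$th cumulant measured in a union of mass windows is a polynomial of degree at most $r$ in a few known window integrals, and its constant term is the signal cumulant.
The background may be correlated with the signal, may contain clusters of candidates, and may change its shape from event to event.
With $D$ polynomial shape templates, $r+D-1$ sidebands are enough.
We prove that, under the polynomial condition, the window counts do not determine the signal cumulant whenever the extrapolation is impossible, and that otherwise the extrapolation asymptotically attains the lower bound on the variance of unbiased estimators.
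In a solvable model it is exact where the existing sideband correction and the Identity Method are both biased.
\end{abstract}

\maketitle

\section{Introduction}
Higher-order cumulants of conserved charges are sensitive to a QCD critical point~\cite{Stephanov}, and baryon-strangeness correlations distinguish quark from hadronic degrees of freedom~\cite{Koch}.
Hyperons carry both charges, and leaving them out changes these correlations considerably~\cite{Yang}.
A hyperon is seen only as an entry in an invariant mass peak, so each event-by-event count includes an unknown number of fake candidates.
The usual remedy is to apply tight cuts and accept a low efficiency.
Net-$\Lambda$ cumulants have been obtained in this way by STAR up to the third order~\cite{STAR} and by ALICE at the second order~\cite{ALICE}.

Nonaka showed that the fakes can be subtracted with the help of sidebands~\cite{Nonaka}, and STAR has used this purity correction for baryon-strangeness correlations~\cite{NonakaSTAR}.
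His formulas cover the second and third orders.
They require the sidebands to be statistically interchangeable with the background under the peak, and any mass dependence is left as a systematic uncertainty.
The Identity Method~\cite{Identity} has been extended to all orders~\cite{IdentityAll,Rustamov}, but it assumes that the masses of different candidates are drawn independently.
The Particle-Set Identification method~\cite{PSET} admits correlated masses, provided that the multi-candidate mass distributions are known.
A combinatorial background need not meet any of these requirements.
Candidates that share a track have related masses, and the shape of the spectrum can vary between events.

In this paper we obtain a correction of arbitrary order from one condition on the background.
It follows from the assumption of Ref.~\cite{Nonaka} and from that of the Identity Method, and it also holds for clustered backgrounds of fluctuating shape, for which both assumptions fail.
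No background correlation has to be known.
We then determine exactly which sets of sidebands give access to a given order, and find the smallest attainable statistical uncertainty.

The method adds background on purpose and extrapolates to none.
This idea comes from simulation extrapolation in statistics~\cite{SIMEX}.
Here the added background is taken from the same event, so it retains its correlations with the signal, and the extrapolating function is exact.
Template expansions of backgrounds are familiar from orthogonal weight functions~\cite{COW}.
Interpolation on subset sums, which we need in Sec.~\ref{sec:derivation}, is a subject of zonotopal algebra~\cite{HoltzRon}, and our variance bound follows the usual strategy for models with moment restrictions~\cite{Chamberlain}.

Section~\ref{sec:purity} derives the correction and its optimality.
Section~\ref{sec:test} compares it with earlier methods in models that can be solved by hand, and Sec.~\ref{sec:summary} gives a summary.

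\section{Purity correction\label{sec:purity}}
\subsection{Cumulants and mix-cumulants\label{sec:cum}}
For a number $m$ counted in each event, the moments and cumulants of order $k$ are
\begin{equation}
\ave{m^k}=\partial_\theta^k\ave{e^{\theta m}}\Big|_{\theta=0},\qquad
\cum{m^k}=\partial_\theta^k\ln\ave{e^{\theta m}}\Big|_{\theta=0}.
\end{equation}
The factorial moments are the derivatives of $\ave{z^m}$ at $z=1$.
Mix-cumulants are defined with one $\theta$ for each variable and are linear in each argument.
We fix a highest order $r$, assume that all moments up to that order are finite, and read generating functions as power series up to $\theta^r$.

A cumulant of order $k$ is a sum of products of moments whose orders add up to $k$, and conversely.
Moments and factorial moments of order $k$ are linear combinations of each other at orders up to $k$.
Hence, if one of these three families is at every order $k\le r$ a polynomial of degree at most $k$ in some parameters, so are the other two.

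\subsection{Invariant mass distribution\label{sec:mass}}
We choose disjoint windows $i=0,\dots,L$ in the invariant mass $M$.
Window $0$ contains the $m_S$ hyperons, and the other windows are sidebands.
Let $n_i$ be the number of background candidates in window $i$.
The experiment records $m_{SN}=m_S+n_0$ and $n_1,\dots,n_L$.
For any set $J$ of windows we define
\begin{equation}
m_J=m_S+\sum_{i\in J}n_i,\qquad C_k(J)=\cum{m_J^k}.
\end{equation}
We call $J$ \emph{measurable} if $0\in J$, since $m_J$ is then the total number of candidates in those windows.
The quantity we want is $C_r(\emptyset)$.

Let $f_1(M),\dots,f_D(M)$ be templates for the background, for example $1,M,\dots,M^{D-1}$.
They assign a known vector in $\mathbb{R}^D$ to each window and to each set of windows:
\begin{equation}
w_{i,\alpha}=\int_{{\rm window}\ i}f_\alpha(M)\,dM,\qquad W_J=\sum_{i\in J}w_i .
\end{equation}
Our only assumption is the \emph{polynomial condition}: for each $k\le r$ there is a polynomial $P_k$ of total degree at most $k$, with unknown coefficients, such that
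\begin{equation}
C_k(J)=P_k(W_J)\qquad\text{for all }J\subset\{0,\dots,L\}.\label{eq:P}
\end{equation}
We now derive it in three situations.

\emph{(a) Interchangeable windows.}
Suppose that the mix-cumulants of $m_S,n_0,\dots,n_L$ up to order $r$ are unchanged when the $n_i$ are permuted.
The relations assumed in Ref.~\cite{Nonaka} are second- and third-order instances of this symmetry.
Expand $C_k(J)$ by linearity, and collect the terms that involve exactly a given set of $j$ windows.
Their sum $B_{k,j}$ is the same for every such set and vanishes for $j>k$.
Therefore
\begin{equation}
C_k(J)=\sum_{j=0}^{k}B_{k,j}\binom{|J|}{j},\label{eq:exch}
\end{equation}
which is Eq.~(\ref{eq:P}) with $D=1$ and $w_i=1$.

\emph{(b) Smooth distributions of narrow clusters.}
Let the background consist of clusters.
A cluster $c$ has a position $M_c$ and a type $\omega_c$, and contains $q(\omega_c)$ candidates of mass $M_c$.
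An isolated candidate is a cluster with $q=1$.
Consider the inclusive densities
\begin{equation}
\rho_{a,j}=\Bigl\langle m_S^a\sum_{c_1,\dots,c_j\ {\rm distinct}}\ \prod_{l=1}^{j}\delta(M_l-M_{c_l})\,\delta_{\omega_l,\omega_{c_l}}\Bigr\rangle .
\end{equation}
Suppose that, for $a+j\le r$, each of them is a linear combination of the products $f_{\alpha_1}(M_1)\cdots f_{\alpha_j}(M_j)$.
The coefficients may depend on $a$ and on the types in any way, so the clusters may be correlated with each other and with the signal.

Put $h_J(M,\omega)=e^{\theta q_J}-1$, where $q_J$ is the number of candidates that a cluster $(M,\omega)$ places in $J$.
Expanding $e^{\theta m_J}=e^{\theta m_S}\prod_c[1+h_J(M_c,\omega_c)]$ and averaging gives
\begin{equation}
\ave{e^{\theta m_J}}=\sum_{a,j}\frac{\theta^a}{a!\,j!}\sum_{\omega_1,\dots,\omega_j}\int\rho_{a,j}\prod_{l=1}^{j}h_J(M_l,\omega_l)\,dM_l .\label{eq:cluster}
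\end{equation}
The integrals factorize into
\begin{equation}
\int f_\alpha(M)\,h_J(M,\omega)\,dM=\bigl(e^{\theta q(\omega)}-1\bigr)W_{J,\alpha}.\label{eq:linear}
\end{equation}
The term $(a,j)$ is thus of order $\theta^{a+j}$ and of degree $j$ in $W_J$.
The $k$th moment has degree at most $k$, and Eq.~(\ref{eq:P}) follows from Sec.~\ref{sec:cum}.
Background masses drawn independently from one line shape, as in the Identity Method, are the special case $D=1$, $q=1$.

\emph{(c) Clusters of finite extent.}
Now let $\omega$ also specify the offsets of the candidates from $M_c$; sums over $\omega$ may be integrals.
Keep the assumption on $\rho_{a,j}$, with templates $1,M,\dots,M^{D-1}$.
Take windows of equal width, centered at $t_i$ and separated by gaps larger than any cluster.
A cluster then meets at most one window, so $h_J=\sum_{i\in J}h(M-t_i,\omega)$ for a single function $h$ of order $\theta$.
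The integral of $f_\alpha(M)h(M-t_i,\omega)$ is a polynomial of degree less than $D$ in $t_i$.
Since $w_{i,\alpha}$ has degree exactly $\alpha-1$ in $t_i$, every such polynomial is a linear function of $w_i$.
The left side of Eq.~(\ref{eq:linear}) is again linear in $W_J$ and of order $\theta$, and Eq.~(\ref{eq:P}) follows as before.

\subsection{Derivation\label{sec:derivation}}
Because $W_\emptyset=0$, the signal cumulant is $P_k(0)$, while the data provide $P_k$ at the points $W_J$ of the measurable sets.
Suppose that weights $c_J$ on the measurable sets satisfy
\begin{equation}
\sum_Jc_J\,P(W_J)=P(0)\quad\text{for every polynomial $P$ of degree at most $r$}.\label{eq:weights}
\end{equation}
This is one linear equation for each monomial, and it involves only the windows and the templates.
Combining it with Eq.~(\ref{eq:P}) gives the purity correction
\begin{equation}
\boxed{\ \cum{m_S^k}=\sum_Jc_J\,C_k(J),\qquad k\le r.\ }\label{eq:main}
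\end{equation}
Only ordinary cumulants of candidate counts appear on the right.

For $D=1$, take $r+1$ measurable sets $J_0,\dots,J_r$ with distinct values $W_0,\dots,W_r$.
Lagrange's formula gives
\begin{equation}
c_{J_j}=\prod_{l\neq j}\frac{W_l}{W_l-W_j}.\label{eq:lagrange}
\end{equation}
The sidebands need not match the background yield under the peak.
If they do, we may take $J_j=\{0,\dots,j\}$ and $W_j=j+1$, and find at every order
\begin{equation}
\cum{m_S^r}=\sum_{j=0}^{r}(-1)^j\binom{r+1}{j+1}\cum{(m_{SN}+n_1+\dots+n_j)^r}.\label{eq:equal}
\end{equation}
The weights are $(5,-10,10,-5,1)$ at the fourth order and $(7,-21,35,-35,21,-7,1)$ at the sixth.
In situation (a), expanding Eq.~(\ref{eq:equal}) for $r=2$ gives
\begin{equation}
\cum{m_S^2}=\cum{m_{SN}^2}-\cum{n_i^2}-2\cum{m_{SN}n_i}+2\cum{n_in_j},\qquad i\ne j,\label{eq:nonaka}
\end{equation}
which is Eq.~(20) of Ref.~\cite{Nonaka}.
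The case $r=3$ gives Eq.~(21) of that paper.

For general $D$ we have the following result.
\emph{If any $D$ of the vectors $w_1,\dots,w_L$ are linearly independent and}
\begin{equation}
L\ge r+D-1,\label{eq:count}
\end{equation}
\emph{then the weights exist.}
By linear algebra, Eq.~(\ref{eq:weights}) is solvable unless some polynomial of degree at most $r$ vanishes at all measurable $W_J$ but not at the origin.
We show that a polynomial $P$ vanishing at those points is identically zero.

Assume the contrary, and let $k$ be its degree, so that $1\le k\le r$.
Its $k$th derivative is a constant, nonzero, symmetric $k$-linear form $T$.
For distinct sidebands $i_1,\dots,i_k$, a $k$-fold finite difference gives
\begin{equation}
T(w_{i_1},\dots,w_{i_k})=\sum_{I\subset\{i_1,\dots,i_k\}}(-1)^{k-|I|}P(W_{\{0\}\cup I})=0 .
\end{equation}
With $i_1,\dots,i_{k-1}$ fixed, there are $L-k+1\ge D$ choices of $i_k$, and their vectors span $\mathbb{R}^D$.
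The last argument of $T$ can therefore be replaced by any vector.
Repeating this for each of the other arguments gives $T=0$, a contradiction.

The independence hypothesis always holds for the templates $1,\dots,M^{D-1}$, even after multiplication by a common positive function.
Indeed, a combination that integrates to zero over $D$ disjoint intervals has $D$ zeros and must vanish.
Each additional degree of the background polynomial thus costs at most one more sideband, at any order.

If Eq.~(\ref{eq:P}) holds at order $r$ only up to errors of size $\delta$, the error of Eq.~(\ref{eq:main}) is at most $(1+\sum_J|c_J|)\delta$.

\subsection{Number of sidebands\label{sec:necessary}}
One might hope that a different analysis of the window counts would succeed when Eq.~(\ref{eq:weights}) has no solution.
To exclude this, we construct changes of the distribution of $(m_S,n_0,\dots,n_L)$ that leave the data unchanged.
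We describe a change by a polynomial $\Delta(z;z_0,\dots,z_L)$, whose coefficient of $z^{m_S}\prod_iz_i^{n_i}$ is added to the corresponding probability.

Let $x_i=1$ for $i\in J$ and $x_i=0$ otherwise.
Let $F(J)$ be a polynomial of degree at most $k$ in the $x_i$, with $k\ge1$, that vanishes on all measurable sets.
Using $x_i^2=x_i$, write $F=A+x_0B$, where $A$ and $B$ are multilinear in $x_1,\dots,x_L$ and $B$ has degree less than $k$.
Setting $x_0=1$ shows that $A=-B$.
Hence
\begin{equation}
F=(1-x_0)\sum_I\beta_I\prod_{i\in I}x_i ,
\end{equation}
where $I$ runs over sets of fewer than $k$ sidebands.
Define
\begin{equation}
\Delta_{k,F}=(z-z_0)\sum_I\beta_I\,(z-1)^{k-1-|I|}\prod_{i\in I}(z_i-1).\label{eq:deform}
\end{equation}
The generating function of the recorded counts is obtained by setting $z_0=z$.
There $\Delta_{k,F}$ vanishes, so neither the data nor the normalization change.
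The function $\ave{z^{m_J}}$ is obtained by setting $z_i=1+x_i(z-1)$, and there
\begin{equation}
\Delta_{k,F}=(z-1)^kF(J).\label{eq:shift}
\end{equation}
Thus the $k$th factorial moment of $m_J$ changes by $k!\,F(J)$, and all its other factorial moments stay fixed.

Now suppose that Eq.~(\ref{eq:weights}) has no solution.
Then some $P$ of degree at most $r$ vanishes at all measurable $W_J$ and has $P(0)=1$.
Start from any distribution that obeys Eq.~(\ref{eq:P}) and has no vanishing probability, and add $\xi\Delta_{r,F}$ with $F(J)=P(W_J)$.
Only finitely many probabilities change, so they stay positive for small $\xi$.
By Eq.~(\ref{eq:shift}), the new distribution also obeys Eq.~(\ref{eq:P}).
It produces the same data, but $\cum{m_S^r}$ has moved by $r!\,\xi$.
We conclude that \emph{under the polynomial condition, the recorded counts determine $\cum{m_S^r}$ if and only if Eq.~(\ref{eq:weights}) is solvable.}

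For $D=1$ and positive $w_i$, this means that the measurable $W_J$ must take at least $r+1$ distinct values.
Three sidebands with yields in the ratio $1:2:4$ therefore reach the seventh order.
For equal windows and $L<r$, the choice $F=\prod_{i=0}^L(1-x_i)$ gives
\begin{equation}
\Delta_{r,F}=(z-1)^{r-L-1}\prod_{i=0}^{L}(z-z_i),
\end{equation}
which is symmetric in the windows.
Hence \emph{$r$ equal sidebands are necessary and sufficient for order $r$, even if the windows are known to be exactly interchangeable.}

\subsection{Statistical uncertainties\label{sec:stat}}
Consider $N$ independent events, and assume finite moments up to order $2r$.
A small change of the probabilities changes the right side of Eq.~(\ref{eq:main}), for $k=r$, by the corresponding change in the average of the fixed function
\begin{equation}
\psi=\sum_Jc_J\,\partial_\theta^r\frac{e^{\theta m_J}}{\ave{e^{\theta m_J}}}\bigg|_{\theta=0},\qquad\ave{\psi}=0 .\label{eq:psi}
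\end{equation}
With sample cumulants inserted, Eq.~(\ref{eq:main}) therefore has asymptotic variance $\ave{\psi^2}/N$.

Redundant windows can reduce this variance.
Let $\mathcal{Y}$ be the finite-dimensional space spanned by the observables $\sum_Jd_J\,m_J^k$, where $k\le r$, the sets $J$ are measurable, and $\sum_Jd_JP(W_J)=0$ for all $P$ of degree at most $k$.
By Eq.~(\ref{eq:P}), every $Y\in\mathcal{Y}$ has zero mean, which can be tested in the data.
Let $Y_*$ be the least-squares projection of $\psi$ on $\mathcal{Y}$.
Subtracting the sample average of $Y_*$ from Eq.~(\ref{eq:main}) gives the asymptotic variance $V/N$, where
\begin{equation}
V=\ave{(\psi-Y_*)^2}.\label{eq:V}
\end{equation}
The coefficients of $Y_*$ may be fitted from the same events, since their errors multiply averages of order $N^{-1/2}$.

In \ref{app:bound} we prove that this cannot be improved.
\emph{Let an estimator of $\cum{m_S^r}$ be any function of the recorded counts that is unbiased for all distributions obeying Eq.~(\ref{eq:P}).
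At any such distribution with no vanishing probability, its variance is at least $V/N$.}

If the distribution is symmetric in the windows, no fit is needed.
It suffices to average each term of Eq.~(\ref{eq:equal}) over all choices of $j$ sidebands, as suggested for the lowest orders in Ref.~\cite{Nonaka}.
Then $\psi$ is symmetric, and $\ave{\psi Y}=\ave{\psi\bar Y}$, where $\bar Y$ is the average of $Y$ over permutations of the sidebands.
A given set of $l$ sidebands is contained in a fraction $\binom{j}{l}/\binom{L}{l}$ of the choices.
In each event, the permutation average of $m_J^k$ is therefore a polynomial of degree at most $k$ in $|J|$.
The coefficients $d_J$ annihilate it, so $\bar Y=0$ and $Y_*=0$.
In this case the bound also applies to estimators that are unbiased only for symmetric distributions.

\section{Test analysis\label{sec:test}}
All results in this section are analytic.
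We take five windows of unit width, centered at $t=-2,\dots,2$, and label them by their centers.
The number of hyperons is Poisson distributed with mean $s$, and their masses are drawn independently from a peak inside the central window.
Given $m_S$, the background clusters form a Poisson process with intensity $\lambda m_S(1+\eta t)$.
The slope is $\eta=\pm\gamma$ with equal probability in each event, where $0\le\gamma\le2/5$.
Each cluster independently contains two candidates with probability $\phi$, and one otherwise.
For $\gamma=\phi=0$ this is the background model of Ref.~\cite{Nonaka}.
For all parameter values, the inclusive background is flat and the windows have equal yields.

Put $\tau_J=\sum_{i\in J}i$ and $h(\theta)=(1-\phi)e^\theta+\phi e^{2\theta}-1$.
Averaging over the clusters and then over $m_S$ gives
\begin{equation}
\ave{e^{\theta m_J}}=\frac12\sum_{\eta=\pm\gamma}\exp\Bigl\{s\Bigl[e^{\theta+\lambda(|J|+\eta\tau_J)h(\theta)}-1\Bigr]\Bigr\}.
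\end{equation}
With $b=\lambda(1+\phi)$, $b_2=\lambda(1+3\phi)$, $b_3=\lambda(1+7\phi)$, $y=1+b|J|$ and $\sigma=s(1+s)b^2\gamma^2$, the cumulants are
\begin{align}
C_2(J)&=s\bigl(y^2+b_2|J|\bigr)+\sigma\tau_J^2,\label{eq:toy2}\\
C_3(J)&=s\bigl(y^3+3b_2y|J|+b_3|J|\bigr)+3sb\gamma^2\tau_J^2\bigl[(1+2s)by+(1+s)b_2\bigr].\label{eq:toy3}
\end{align}
This is Eq.~(\ref{eq:P}) with $D=2$ and $W_J=(|J|,\tau_J)$.
All true signal cumulants equal $s$.

We first apply the earlier sideband correction.
The slope adds $\sigma ij$ to $\cum{n_in_j}$, and all other contributions are symmetric in the windows.
Equation~(\ref{eq:nonaka}) therefore returns $s+\sigma(2ij-i^2)$.
Averaged over all pairs of distinct sidebands, this is
\begin{equation}
s-\tfrac{25}{6}\,\sigma .
\end{equation}

We next apply the Identity Method, with the hyperons and the flat background as the two species.
Its result for $\ave{m_S(m_S-1)}$ is the average of $\sum v(t)v(t')$ over ordered pairs of distinct candidates.
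Here $v$ is the linear combination of the identity variables that averages to one over the signal shape and to zero over the background shape.
Hyperon pairs contribute $s^2$, and hyperon-background pairs contribute zero.
Adding the pairs from one cluster and from two different clusters, we find the second cumulant
\begin{equation}
s+2\phi\lambda s\int v^2\,dt+\sigma\Bigl(\int t\,v\,dt\Bigr)^2 .
\end{equation}
Both methods are thus biased when $\gamma,\phi>0$.

According to Eq.~(\ref{eq:count}), the same four sidebands allow an exact correction up to the third order.
Listing the windows in $J$ as arguments, one solution is
\begin{align}
\cum{m_S^2}={}&\tfrac{15}{8}C_2(0)-\tfrac54C_2(0,\pm1)+\tfrac38C_2(0,\pm1,\pm2),\label{eq:slope2}\\
\cum{m_S^3}={}&\tfrac{15}{4}C_3(0)-\tfrac{10}{3}\bigl[C_3(0,1)+C_3(0,-1)\bigr]+\tfrac56\bigl[C_3(0,2)+C_3(0,-2)\bigr]\nonumber\\
&+\tfrac52C_3(0,\pm1)-\tfrac14C_3(0,\pm1,\pm2).\label{eq:slope3}
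\end{align}
In each formula the weights sum to one.
Odd powers of $\tau_J$ cancel by reflection.
The weights annihilate $|J|$, $|J|^2$ and $\tau_J^2$, and in Eq.~(\ref{eq:slope3}) also $|J|^3$ and $|J|\tau_J^2$.
Inserting Eqs.~(\ref{eq:toy2}) and (\ref{eq:toy3}) gives exactly $s$ at both orders, without any knowledge of $\lambda$, $\gamma$ or $\phi$.
The same two formulas hold for every background of type (b) with linear templates.

Finally, we evaluate the statistical cost.
Let $m_S$ and all $n_i$ now be independent Poisson variables, with means $s$ and $\nu$, and use Eq.~(\ref{eq:equal}) averaged over $L\ge r$ equal sidebands.
Put $u=e^\theta-1$ and $E_i=e^{\theta n_i}/\ave{e^{\theta n_i}}$, and define $E_0$ in the same way from $m_{SN}$.
Let $e_l$ be the $l$th elementary symmetric polynomial in $E_1-1,\dots,E_L-1$; it is of order $\theta^l$.
The average of $\prod_{i\in J}E_i$ over the choices of $j$ sidebands is $E_0\sum_l\binom{j}{l}e_l/\binom{L}{l}$.
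Up to order $\theta^r$, the weights replace $j$ by $-1$, so
\begin{equation}
\psi=\partial_\theta^r\,E_0\sum_{l=0}^{L}(-1)^l\,e_l\Big/\binom{L}{l}\ \bigg|_{\theta=0}.
\end{equation}
The $E_i$ are independent with unit mean.
They satisfy $\ave{E_i(\theta)E_i(\theta')}=e^{\nu uu'}$, with $s+\nu$ in place of $\nu$ for $i=0$.
Also $\partial_\theta^ru^j|_{\theta=0}=j!\,S(r,j)$, where $S$ is a Stirling number of the second kind.
The minimal variance is therefore
\begin{equation}
V=\sum_{j=1}^{r}\bigl[j!\,S(r,j)\bigr]^2\,\Gamma_j,\qquad
\sum_j\Gamma_jx^j=e^{(s+\nu)x}\sum_{l=0}^{L}\frac{(e^{\nu x}-1)^l}{\binom{L}{l}} .
\end{equation}
For $L\to\infty$ only the term $l=0$ survives, and $V$ becomes the variance obtained by subtracting an exactly known background cumulant.

For $r=L=4$ and $s=\nu=0.1$, which is a purity of 50\%, the formula gives $V\approx9.65$, compared with $5.89$ for a known background.
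The fourth cumulant then has an error only 28\% above that ideal value.
The cost is higher at large multiplicity and low purity.
For $\nu\gg1$ and $\nu\gg s$ the ratio of the errors tends to about $7$, and more sidebands are worthwhile.

\section{Summary\label{sec:summary}}
We have shown that combinatorial background can be removed from hyperon cumulants of any order by polynomial extrapolation in the window integrals, Eq.~(\ref{eq:main}).
For interchangeable windows this gives the closed formula~(\ref{eq:equal}), whose two lowest nontrivial cases are the formulas of Ref.~\cite{Nonaka}.
The general form also corrects unequal yields, mass-dependent correlations, fluctuating shapes and clusters of unknown structure.
Under the polynomial condition, no analysis of the same counts reaches a higher order, and no unbiased estimator has a variance below $V/N$.

The polynomial condition remains an assumption about the background, and a fake peak confined to the signal window would violate it without showing in any sideband.
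The optimality statements are relative to this condition; stronger assumptions, where justified, can give smaller errors.
We have not tested the method on detector simulations or data.
In such a test, the vanishing of the averages in $\mathcal{Y}$ and the stability of the result under an increase of $D$ would be the natural checks.

\appendix
\section{Mix-cumulants}
For several species, express the masses in a common rescaled variable, and let window $i$ collect the $i$th windows of all species.
Give each candidate a vector of real charges, such as baryon number and strangeness.
Then $m_S$, $n_i$ and $q$ are vectors, and directly identified particles are included in $m_S$.
The arguments of Sec.~\ref{sec:mass} hold unchanged with a vector $\theta$, where the permutations in (a) act on all species together.
Every mix-cumulant of total order $k$ is then a polynomial of degree at most $k$ in $W_J$.
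For any components $m^{(1)},\dots,m^{(k)}$ with $k\le r$, repetitions allowed, the same weights give
\begin{equation}
\cum{m_S^{(1)}\cdots m_S^{(k)}}=\sum_Jc_J\,\cum{m_J^{(1)}\cdots m_J^{(k)}}.\label{eq:mix}
\end{equation}
This covers net-charge cumulants and baryon-strangeness correlations of all orders.

For a binomial detector response, the efficiency-corrected cumulant of order $r$ is a linear combination of mix-cumulants, of total order at most $r$, of the event sums $\sum q^a/\varepsilon^b$ over the detected particles~\cite{Eff}.
Here $q$ and $\varepsilon$ are the charge and efficiency of a particle.
If the quantities $q^a/\varepsilon^b$ are included among the charges, Eq.~(\ref{eq:mix}) applies to each term.
One may therefore correct each $J$ for efficiency first and extrapolate afterwards.

The signal may also extend into the sidebands, provided that the hyperon masses are drawn independently from a known normalized line shape $f_S$.
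Treat the hyperons as clusters with the additional template $f_S$.
By Eq.~(\ref{eq:cluster}), the $k$th cumulant of the count in $J$ is a polynomial of degree at most $k$ in $(\int_Jf_S\,dM,\,W_J)$, and its value at $(1,0)$ is the signal cumulant.
The proof of Eq.~(\ref{eq:count}) determines the whole polynomial.
It therefore applies here if its hypotheses hold for the enlarged set of $D+1$ templates.

\section{Lower bound on the variance\label{app:bound}}
Fix a distribution as in Sec.~\ref{sec:stat}, and let $p$ be the distribution of the recorded counts.
Let $g$ be a nonzero function of the recorded counts with finite support, such that $\ave{g}=0$ and $\ave{gY}=0$ for all $Y\in\mathcal{Y}$.
We first show that, for small $\xi$, $p\,(1+\xi g)$ arises from a distribution obeying Eq.~(\ref{eq:P}).

Begin by adding $\xi pg$ to the probabilities of the configurations with $m_S=0$ and $n_0=m_{SN}$.
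This produces the required data.
It changes the $k$th factorial moment of $m_J$ by $\xi F_k(J)$, where
\begin{equation}
F_k(J)=\Bigl\langle g\prod_{l=0}^{k-1}\Bigl(x_0m_{SN}+\sum_{i=1}^{L}x_in_i-l\Bigr)\Bigr\rangle
\end{equation}
is a polynomial of degree at most $k$ in the $x_i$.
Since $g$ is orthogonal to $\mathcal{Y}$, we have $\sum_Jd_JF_k(J)=0$ for all coefficients $d_J$ on measurable sets that annihilate the polynomials of degree at most $k$.
By linear algebra, $F_k(J)=Q_k(W_J)$ on the measurable sets, for some polynomial $Q_k$ of degree at most $k$.

The function $F=Q_k(W_J)-F_k(J)$ thus meets the requirements of Eq.~(\ref{eq:deform}).
We add $\xi\Delta_{k,F}/k!$ for each $k=1,\dots,r$.
The data are unaffected, and by Eq.~(\ref{eq:shift}) the total change of the $k$th factorial moment is now $\xi Q_k(W_J)$ for every $J$.
Only finitely many probabilities have changed.
For small $\xi$ we therefore have a probability distribution obeying Eq.~(\ref{eq:P}).

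Equation~(\ref{eq:main}) holds along this family, so the derivative of $\cum{m_S^r}$ at $\xi=0$ is $\ave{\psi g}=\ave{\psi_*g}$, where $\psi_*=\psi-Y_*$.
Let $\hat C$ be an unbiased estimator with finite variance.
Differentiating its expectation gives $\ave{\hat C\sum_{e=1}^Ng_e}=\ave{\psi_*g}$, where $g_e$ is the value of $g$ in event $e$.
The Cauchy--Schwarz inequality yields
\begin{equation}
{\rm Var}\,\hat C\ \ge\ \frac{\ave{\psi_*g}^2}{N\ave{g^2}} .\label{eq:CR}
\end{equation}
Functions of finite support are dense in $L^2(p)$, and a dense subspace meets any closed subspace of finite codimension densely.
The admissible $g$ are therefore dense in the orthogonal complement of $1$ and $\mathcal{Y}$, which contains $\psi_*$.
Letting $g\to\psi_*$ gives ${\rm Var}\,\hat C\ge V/N$.

It remains to treat estimators that are unbiased only for distributions symmetric in the windows.
Take $g$ symmetric in the sidebands, with finite support and zero mean.
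The generating polynomial of $pg$ is then a polynomial in $z$ and in the power sums $\sum_{i=1}^Lz_i^k$.
Replace each power sum by $\sum_{i=0}^Lz_i^k-z^k$.
The result is symmetric in $z_0,\dots,z_L$ and reduces to the original polynomial at $z_0=z$.
It therefore defines a family of symmetric distributions with data $p\,(1+\xi g)$.
Equation~(\ref{eq:CR}) follows as before with $\psi_*=\psi$, and such functions $g$ approximate the symmetric function $\psi$.
This gives the same bound.

\end{document}
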